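\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathit{\Gamma}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The local-to-global principle via associated primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

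\begin{document}

\begin{abstract}
We give a short proof of Stevenson's theorem that the local-to-global principle holds for actions of a rigidly-compactly generated tensor triangulated category with noetherian spectrum. The proof applies one localization triangle to a compact counterexample of minimal support. It needs neither the classification of thick ideals nor the rules for multiplying Rickard idempotents.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Classifications of localizing subcategories, in algebraic geometry, representation theory and topology alike, tend to begin with a reduction to one point of a spectrum at a time. Neeman made such a reduction for derived categories of noetherian rings \cite[Lemma 2.10]{Nee}. Benson, Iyengar, and Krause \cite{BIK} isolated it under the name local-to-global principle, and Stevenson \cite{Ste13} brought it into tensor triangular geometry.

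Let us fix a rigidly-compactly generated tensor triangulated category $\T$ whose spectrum $\Spc\T^c$ is noetherian, and let $\T$ act on a triangulated category $\K$. Balmer and Favi \cite{BF} attach to each point $x$ of the spectrum an object $\G_x\one$ of $\T$, so each $A\in\K$ has local pieces $\G_xA=\G_x\one*A$. We write $\langle-\rangle_*$ for the localizing submodule generated by a collection of objects.

\begin{defn*}[\ref{defn_ltg}]
The action satisfies the \emph{local-to-global principle} if
\[
\langle A\rangle_*=\langle \G_xA \mid x\in\Spc\T^c\rangle_* \quad\text{for all } A\in\K.
\]
\end{defn*}

Our aim is to give a simpler proof of the following result. It contains the main theorem of Stevenson's paper \cite[Theorem 6.9]{Ste13}, in which $\K$ is compactly generated and $\T$ has a model throughout.

\begin{thm*}[\ref{thm_main}]
Let $\T$ be as above and let it act on a triangulated category $\K$ with coproducts, for instance on $\K=\T$.
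\begin{itemize}
\item[$(i)$] The action satisfies the local-to-global principle.
\item[$(ii)$] An object of $\K$ vanishes if and only if its support is empty.
\item[$(iii)$] If $\T$ has a model and $\V$ is the union of a chain $\{\V_i\}$ of specialization closed subsets, then $\G_\V\one\cong\hocolim\G_{\V_i}\one$, the homotopy colimit being taken along the canonical maps.
\end{itemize}
\end{thm*}

Several proofs of (i) are available. Stevenson gave a second one using dimension functions \cite{Ste17}. The shortest known to us is that of Barthel, Heard, and B.~Sanders \cite[Theorem B]{BHS}, who also removed the need for a model. Extensions to non-noetherian spectra can be found in \cite{Ste17,San,Zou,Bel,Ste26}.

In outline, the proofs in \cite{Ste13} and \cite{BHS} enlarge a specialization closed subset $Y$, for which $\G_YA$ is built from the local pieces, until it fills the spectrum. This involves two steps, each with its own supporting theory. To pass to unions one uses homotopy colimits or, as in \cite{BHS}, compact generators and Balmer's classification of thick ideals. To adjoin a point $x$ one identifies $L_Y\G_{Y\cup\{x\}}$ with $\G_x$. This identification is Balmer and Favi's result that $\G_x$ is independent of the subsets used to cut out $x$ \cite[Corollary 7.5]{BF}, and it rests on their rules for multiplying idempotents.

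Our argument has neither step. We take a compact object $k$ of minimal support such that $k*A$ is not built from the local pieces. Minimality forces $\supp k$ to be the closure of a point $x$. Localizing $k*A$ at $x$ then gives $k*\G_xA$ straight from the definition of $\G_x$, and the fibre of the localization is built from compact objects of smaller support. The only result quoted without proof for (i) and (ii) is the existence of finite localizations, which is already needed to state them.

The choice of $k$ is borrowed from commutative algebra, where one finds an associated prime by maximizing an annihilator. An analogy between actions and associated primes has also been noted by Verasdanis \cite[Proposition 4.11]{Ver}. The idea that compact objects can replace homotopy colimits in this problem is due to \cite{BHS}.

Section \ref{sec_prelims} fixes notation and proves two standard lemmas. The proof of the local-to-global principle occupies Section \ref{sec_ltg}. In Section \ref{sec_hocolim} we treat (iii), which plays no part in our proof of (i), and assemble the theorem. We do not address the non-noetherian extensions, nor the sharper statement of \cite{Ste17} in which one does not close under the action.

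\section{Preliminaries on primes, idempotents and actions}\label{sec_prelims}

Throughout, $(\T,\otimes,\one)$ is a rigidly-compactly generated tensor triangulated category. Thus $\T$ is compactly generated, $\otimes$ is symmetric, exact, and coproduct preserving, the compact objects form a tensor subcategory $\T^c$, and each $k\in\T^c$ has a strong dual $k^\vee\in\T^c$. By the triangle identities, $k$ is a retract of $k\otimes k^\vee\otimes k$ and $k^\vee$ is a retract of $k^\vee\otimes k\otimes k^\vee$.

The points of $\Spc\T^c$ are the \emph{primes} of $\T^c$, that is, the proper thick $\otimes$-ideals $x$ such that $a\otimes b\in x$ implies $a\in x$ or $b\in x$. For $c\in\T^c$ put $\supp c=\{x\mid c\notin x\}$, so that $\supp(c\otimes k)=\supp c\cap\supp k$. By definition the closed subsets of $\Spc\T^c$ are the intersections of supports. We assume this space is noetherian. For a point $x$ we set
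\[
\V(x)=\overline{\{x\}}=\bigcap_{c\notin x}\supp c
\qquad\text{and}\qquad
\Z(x)=\{y\mid x\notin\V(y)\}.
\]
Both subsets are specialization closed, and $x\notin\Z(x)$.

The first lemma is Balmer's version of Krull's lemma \cite[Lemmas 2.2 and 4.2]{Bal}. We include the usual proof.

\begin{lem}\label{lem_prime}
If $\I\subseteq\T^c$ is a thick $\otimes$-ideal and $k\in\T^c\setminus\I$, then some prime contains $\I$ but not $k$.
\end{lem}
\begin{proof}
For $n\geq1$ the object $k^{\otimes n}$ is a retract of $k^\vee\otimes k^{\otimes(n+1)}$, so $\I$ contains no power of $k$. By Zorn's lemma there is a thick $\otimes$-ideal $x\supseteq\I$ maximal with this property. Suppose $a\otimes b\in x$ and $b\notin x$. The thick ideal $\{c\mid a\otimes c\in x\}$ is strictly larger than $x$, so it contains some $k^{\otimes n}$. The thick ideal $\{c\mid c\otimes k^{\otimes n}\in x\}$ contains $x$ and $a$ but no power of $k$, so $a\in x$.
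\end{proof}

For a specialization closed subset $\V$, let $\T^c_\V$ be the thick ideal of compact objects with support in $\V$, and let $\T_\V$ be the localizing subcategory it generates. Finite localization (\cite[Theorem 3.3.3]{HPS}, \cite[Theorem 4.1]{BF}) provides a triangle
\begin{equation}\label{eq_triangle}
\G_\V\one\longrightarrow\one\longrightarrow L_\V\one\longrightarrow\Sigma\G_\V\one
\end{equation}
with $\G_\V\one\in\T_\V$ and $\Hom(c,L_\V\one)=0$ for all $c\in\T^c_\V$. These two properties determine it up to isomorphism.

\begin{lem}\label{lem_absorb}
If $k\in\T^c_\V$ then $\G_\V\one\otimes k\cong k$.
\end{lem}
\begin{proof}
The dual $k^\vee$ lies in $\T^c_\V$, being a retract of $k^\vee\otimes k\otimes k^\vee$. For every compact $c$ we therefore have $\Hom(c,L_\V\one\otimes k)\cong\Hom(c\otimes k^\vee,L_\V\one)=0$. So $L_\V\one\otimes k=0$.
\end{proof}

Now let $\K$ be a triangulated category with coproducts. An \emph{action} of $\T$ on $\K$ is a functor $*\colon\T\times\K\to\K$, exact and coproduct preserving in each variable, with natural isomorphisms $(X\otimes Y)*A\cong X*(Y*A)$ and $\one*A\cong A$. We shall not need the coherence conditions imposed on these in \cite[Definition 3.2]{Ste13}. A \emph{localizing submodule} is a localizing subcategory $\M\subseteq\K$ such that $X*B\in\M$ for all $X\in\T$ and $B\in\M$.

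\begin{defn}\label{defn_ltg}
For $x\in\Spc\T^c$ and $A\in\K$ put
\[
\G_x\one=\G_{\V(x)}\one\otimes L_{\Z(x)}\one,\qquad
\G_xA=\G_x\one*A,\qquad
\Supp A=\{x\mid\G_xA\neq0\}.
\]
We call $\Supp A$ the \emph{support} of $A$. The action satisfies the \emph{local-to-global principle} if, for every $A$, the object $A$ and the family of all $\G_xA$ generate the same localizing submodule.
\end{defn}

\section{The local-to-global principle}\label{sec_ltg}

\begin{prop}\label{prop_ltg}
Let $A\in\K$ and let $\M$ be a localizing submodule containing $\G_xA$ for every $x\in\Spc\T^c$. Then $A\in\M$.
\end{prop}
\begin{proof}
Suppose not. Then the thick $\otimes$-ideal
\[
\I=\{c\in\T^c\mid c*A\in\M\}
\]
does not contain $\one$. As the spectrum is noetherian, we may choose $k\in\T^c\setminus\I$ with minimal support. By Lemma \ref{lem_prime} there is a prime $x\supseteq\I$ with $k\notin x$. For a compact object $c$, minimality has the following consequences.
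\begin{itemize}
\item[(a)] If $c\in x$, then $\supp(c\otimes k)\subseteq\supp k\setminus\{x\}\subsetneq\supp k$, so $c\otimes k\in\I$.
\item[(b)] If $c\notin x$, then $c\otimes k$ is not in $x$, hence not in $\I$. So $\supp(c\otimes k)=\supp k$, that is, $\supp k\subseteq\supp c$.
\end{itemize}
Consider the triangle
\[
(\G_{\Z(x)}\one\otimes k)*A\longrightarrow k*A\longrightarrow(L_{\Z(x)}\one\otimes k)*A\longrightarrow.
\]
By (a), the localizing subcategory $\{X\in\T\mid(X\otimes k)*A\in\M\}$ contains every object of $x$. Since $\T^c_{\Z(x)}\subseteq x$, it contains $\G_{\Z(x)}\one$. Thus the first term lies in $\M$.

By (b) we have $\supp k\subseteq\V(x)$, so $k\cong\G_{\V(x)}\one\otimes k$ by Lemma \ref{lem_absorb}. Thus the third term is isomorphic to $k*\G_xA$, which lies in $\M$.

It follows that $k*A\in\M$, contradicting $k\notin\I$.
\end{proof}

\begin{rem}
Together (a) and (b) show that $x=\{c\mid c\otimes k\in\I\}$. In other words, $x$ is the annihilator of $k*A$ modulo $\M$. This is the associated prime of the title.
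\end{rem}

\section{Homotopy colimits and the main theorem}\label{sec_hocolim}

As in \cite{Ste13}, we say that $\T$ \emph{has a model} if it is the homotopy category of a stable monoidal model category. The underlying $\infty$-category $\C$ of the model is then stable and cocomplete, and homotopy colimits are colimits in $\C$; see \cite[\S7.9]{Cis}. We use two standard facts, both consequences of \cite[Proposition 1.4.4.1]{Lur}: localizing subcategories of $\T$ are closed under homotopy colimits, and for $c\in\T^c$ the functor $\Hom(c,-)$ takes filtered homotopy colimits to colimits of abelian groups.

Let $\{\V_i\}_{i\in J}$ be a chain of specialization closed subsets, with $\V_i\subseteq\V_j$ for $i\leq j$. We first spell out which diagram the canonical maps form. For $i\leq j$ and all $n$ we have $\Hom(\Sigma^n\G_{\V_i}\one,L_{\V_j}\one)=0$, so the space of maps $\G_{\V_i}\one\to\G_{\V_j}\one$ over $\one$ is contractible. Hence the full subcategory of $J\times\C_{/\one}$ on the pairs $(i,\G_{\V_i}\one\to\one)$ projects to $J$ by an equivalence. Inverting this equivalence gives the canonical diagram $J\to\C_{/\one}$.

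\begin{lem}\label{lem_hocolim}
Suppose $\T$ has a model and put $\V=\bigcup_i\V_i$. Then $H=\hocolim\G_{\V_i}\one$ is isomorphic to $\G_\V\one$.
\end{lem}
\begin{proof}
For the empty chain both objects vanish, since $\T^c_\varnothing=0$ by Lemma \ref{lem_prime}. So assume $J\neq\varnothing$, and let $u\colon H\to\one$ be the induced map. We have $H\in\T_\V$ because each $\G_{\V_i}\one$ lies there.

Let $c\in\T^c_\V$. Its support has finitely many irreducible components, and each has a generic point \cite[Proposition 2.18]{Bal}. Hence $\supp c\subseteq\V_i$ for all large $i$, and for these $i$ the map $\Hom(c,\G_{\V_i}\one)\to\Hom(c,\one)$ is bijective. Passing to the colimit shows that $\Hom(c,u)$ is bijective. As $\T^c_\V$ is stable under all shifts, it admits no nonzero map to the cone of $u$. So the triangle on $u$ has the two properties which characterize \eqref{eq_triangle}.
\end{proof}

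\begin{thm}\label{thm_main}
Let $\T$ be a rigidly-compactly generated tensor triangulated category with $\Spc\T^c$ noetherian. Let $\T$ act on a triangulated category $\K$ with coproducts, for instance on $\K=\T$.
\begin{itemize}
\item[$(i)$] The action satisfies the local-to-global principle.
\item[$(ii)$] An object $A\in\K$ vanishes if and only if $\Supp A=\varnothing$.
\item[$(iii)$] If $\T$ has a model and $\V$ is the union of a chain $\{\V_i\}$ of specialization closed subsets, then $\G_\V\one\cong\hocolim\G_{\V_i}\one$, the homotopy colimit being taken along the canonical maps.
\end{itemize}
\end{thm}
\begin{proof}
Each $\G_xA=\G_x\one*A$ belongs to $\langle A\rangle_*$. Proposition \ref{prop_ltg}, applied to $\M=\langle\G_xA\mid x\in\Spc\T^c\rangle_*$, gives the opposite inclusion and so proves (i). The zero object has empty support, and the converse in (ii) is the case $\M=0$ of the same proposition. Part (iii) is Lemma \ref{lem_hocolim}.
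\end{proof}

\end{document}
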